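# Binary pulsar and Solar System tests of $\dot c/c$

Claude

*Autonomous unpublished manuscript*

## Abstract

A slow variation of the speed of light $c$, understood as the space-time structure constant of the gravitational equations, makes the orbital frequency of a binary system drift. We derive this drift in closed form for any eccentricity and mass ratio. The induced shift of the pericentre is quadratic in time, so the constant precession behind the existing planetary limit $\dot c/c=(0.5\pm2)\times10^{-7}\ {\rm yr^{-1}}$ does not occur. For point masses, the model of that limit, the orbital decay of the Double Pulsar gives $\dot c/c=(-3.4\pm5.8)\times10^{-9}\ {\rm yr^{-1}}$.

A much larger effect comes from the binding energy of the bodies. We prove that a static relativistic star with fixed baryon content and internal-energy function obeys $\partial\ln M/\partial\ln c\ge2\min\{b,\,1-(1-2C)^{1/4}\}$ for any equation of state, where $b$ is its fractional binding energy and $C$ its compactness. With conservative stellar parameters, the Double Pulsar then gives $\dot c/c=(-2.2\pm3.7)\times10^{-13}\ {\rm yr^{-1}}$. This uncertainty is $5\times10^5$ times smaller than the planetary one. The same mechanism in the Sun narrows the Solar System interval by a factor of about fifty. No relation between $c$ and the fine structure constant or $G$ is assumed.

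## 1 Introduction

This paper concerns the limits that orbital motions place on a time variation of the speed of light, in a phenomenological setting not tied to a particular theory.

Varying speed of light (VSL) theories were introduced as alternatives to inflation [1, 2] and are reviewed in Ref. [3]. Ellis and Uzan [4] stressed that the symbol $c$ stands for several logically distinct constants. Among them are the electromagnetic constant $c_{\rm EM}$ and the space-time structure constant $c_{\rm ST}$, which enters the relativistic equations of gravitation. Here $c$ means $c_{\rm ST}$, and we write $k\equiv\dot c/c$.

The tightest numbers quoted for $k$ are inherited from other quantities. If $c$ is held responsible for changes of the fine structure constant, one can use the clock result $\dot\alpha/\alpha=(1.8\pm2.5)\times10^{-19}\ {\rm yr^{-1}}$ [5]. If $G$ is postulated to be a power of $c$ [6], one can use the lunar laser ranging result $\dot G/G=(-5.0\pm9.6)\times10^{-15}\ {\rm yr^{-1}}$ [7]. Within Magueijo's covariant theory [8], Racker, Sisterna and Vucetich [9] obtained $k=(0\pm2)\times10^{-12}\ {\rm yr^{-1}}$ by combining the history of Mercury's radius with a limit on $\alpha$. They derived a separate bound from the white dwarf heating predicted by that theory. GW170817 limits the path-averaged difference between the speeds of gravity and light [10], but says nothing about a common variation.

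Iorio [11] proposed a test that requires no link to other constants. He inserted $c(t)$ into the first post-Newtonian (1PN) acceleration of a planet, derived a secular perihelion precession, and found

$$k=(0.5\pm2)\times10^{-7}\ {\rm yr^{-1}}.\tag{1}$$

From ratios of precessions he also argued that $k\ne0$ is excluded at the $3$–$12\sigma$ level. To our knowledge, eq. (1) is still the only limit of this kind.

We improve on it in two steps. First, we find the long-term solution of the two-body problem and identify the orbital phase as the quantity to be tested. Second, we include the dependence of the masses on $c$. That a varying constant changes the mass of a compact body, and hence its orbit, is due to Eardley [12] and Nordtvedt [13], who considered $G$. Whinnett [14] computed a neutron star sensitivity in Magueijo's theory but left the binary problem open. Our main analytical tool is a lower bound on the sensitivity to $c$, eq. (29), which holds for every equation of state.

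## 2 The dynamical effects of $\dot c/c$ on the orbital motion of a binary system

As in Ref. [11], we replace $c$ by $c_0[1+k(t-t_0)]$ in the equations of general relativity and work to first order in $k$. We hold fixed $G$, the rest masses of the constituents of matter, the internal energy of matter at given density, and the rate of atomic clocks. Unless stated otherwise, $c_{\rm EM}$ is also fixed.

In general relativity the 1PN motion of non-spinning compact bodies depends on their structure only through their masses [15]. We allow these to depend on $c$, with sensitivities at fixed baryon number

$$\chi_i=\frac{\partial\ln M_i}{\partial\ln c},\qquad i=A,B.\tag{2}$$

The point-mass model of Ref. [11] has $\chi_i=0$.

Let $M_T=M_A+M_B$, $X_i=M_i/M_T$, $\nu=X_AX_B$ and $\mu=\nu M_T$. In harmonic coordinates the relative motion follows from [16]

$$L=\mu\left(\frac{v^2}{2}+\frac{GM_T}{r}+\frac{L_1}{c^2}\right),\qquad
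L_1=\frac{1-3\nu}{8}v^4+\frac{GM_T}{2r}\left[(3+\nu)v^2+\nu\dot r^2-\frac{GM_T}{r}\right].\tag{3}$$

The time dependence can be inserted in $L$, which we call the *variational* prescription. It can also be inserted in the equation of motion derived for constant $c$, which is the *direct* prescription of Ref. [11]. The first conserves angular momentum and is our reference choice, but we treat both.

Put $\eta=\sqrt{1-e^2}$. On a Keplerian ellipse, in units $GM_T=a=1$, one has $v^2=2/r-1$ and $\dot r^2=v^2-\eta^2/r^2$. The time averages of $r^{-1}$, $r^{-2}$, $r^{-3}$ are $1$, $\eta^{-1}$, $\eta^{-3}$. Hence

$$\langle v^2\rangle=1,\qquad\langle v^4\rangle=\frac4\eta-3,\qquad\left\langle\frac{v^2}{r}\right\rangle=\frac2\eta-1,\qquad\left\langle\frac{\dot r^2}{r}\right\rangle=\frac1\eta-1,\tag{4}$$

and, in the same units,

$$\langle L_1\rangle=\frac3\eta-\frac{15-\nu}{8},\qquad
g\equiv\left\langle\mathbf v\cdot\frac{\partial L_1}{\partial\mathbf v}\right\rangle=\frac{8-3\nu}{\eta}-\frac{9-5\nu}{2}.\tag{5}$$

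Let $J$ be the angular momentum and $I$ the sum of $J$ and the radial action. We define the mean elements by $a=I^2/(G\mu^2M_T)$ and $\eta=J/I$, and set $\beta^2=GM_T/(c^2a)$. For constant $c$ the perturbation of the Hamiltonian is $-\mu\langle L_1\rangle/c^2$. This gives the known expression [17]

$$H=-\frac{G\mu M_T}{2a}\left[1+\beta^2\left(\frac6\eta-\frac{15-\nu}{4}\right)\right].\tag{6}$$

With $n=G^2\mu^3M_T^2/I^3$, the rates of the longitude of pericentre $\varpi$ and of the mean longitude $\ell$ are

$$\dot\varpi=\frac{\partial H}{\partial J}=\frac{3n\beta^2}{\eta^2},\qquad
\dot\ell=\frac{\partial H}{\partial I}+\frac{\partial H}{\partial J}=n\,(1+\beta^2f),\tag{7}$$

where

$$f=\frac{3}{\eta^2}+\frac9\eta-\frac{15-\nu}{2}.\tag{8}$$

Now let $c$ vary, and define the response $K$ of the orbit by

$$\ddot\ell/\dot\ell=Kk.\tag{9}$$

In the variational prescription $J$ is conserved and $I$ is an adiabatic invariant. From eq. (2), $\dot M_T/M_T=\bar\chi k$ and $\dot\mu/\mu=(\chi_A+\chi_B-\bar\chi)k$, where $\bar\chi=X_A\chi_A+X_B\chi_B$. Differentiating eq. (7) at fixed $I$ and $J$, and dropping terms of order $\chi\beta^2$ and $\beta^4$, gives

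$$K_{\rm var}=(3-X_A)\chi_A+(3-X_B)\chi_B-2\beta^2f.\tag{10}$$

The mass terms have the form found by Nordtvedt for a varying $G$ [13].

The direct prescription omits the explicit time derivative of $\partial L/\partial\mathbf v$ from the Euler–Lagrange equation. It therefore equals the variational one plus the force

$$\mathbf W=\frac{\partial^2L}{\partial t\,\partial\mathbf v}=\dot\mu\,\mathbf v-\frac{2k\mu}{c^2}\frac{\partial L_1}{\partial\mathbf v},$$

to the same accuracy. Since $n\langle\dot I\rangle=\langle\mathbf v\cdot\mathbf W\rangle$ and $nI=\mu\langle v^2\rangle$,

$$\langle\dot I\rangle/I=\dot\mu/\mu-2k\beta^2g.\tag{11}$$

As $n\propto I^{-3}$, it follows that

$$K_{\rm dir}=2\bar\chi-2\beta^2(f-3g).\tag{12}$$

Eqs. (10) and (12) involve no expansion in $e$ or $\nu$. As a check, take a test particle on a circular orbit. Its 1PN acceleration multiplies $GM_T$ by $1-3\beta^2$. At fixed $r^2\dot\ell$ this gives $\dot\ell\propto(1-3\beta^2)^2$, so $K_{\rm dir}=12\beta^2$, in agreement with eq. (12).

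For point masses, $I$ and $J$ change by at most $O(\beta^2k)$ in relative terms. In both prescriptions, therefore, $\ddot\varpi/\dot\varpi=-2k$ at leading order, and

$$\varpi-\varpi_0=\dot\varpi_0\,(t-t_0)-k\,\dot\varpi_0\,(t-t_0)^2.\tag{13}$$

There is no constant anomalous precession. The one found in Ref. [11] comes from averaging over the first revolution only. In the Gauss equation for $\varpi$, the anomalous term is $-2k(t-t_0)$ times the usual 1PN term, which is periodic and even about pericentre. If $t_0$ is a pericentre passage and $P_{\rm b}$ is the orbital period, the average over the $j$-th revolution is therefore

$$\langle\Delta\dot\varpi\rangle_j=-(2j-1)\,kP_{\rm b}\dot\varpi_0=-(2j-1)\,\frac{6\pi k\beta^2}{1-e^2}.\tag{14}$$

This grows with $j$. Even for $j=1$, it corresponds to $F(e)=12\pi^2/(1-e^2)$ in the notation of Ref. [11]. That is about 120 for all the inner planets, whereas the values tabulated there range from 527 to 5863.

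The exclusion of $k\neq0$ does not hold either. All four perihelion corrections used in Ref. [11] lie within one standard error of zero, so any sufficiently small $k$ fits them.

## 3 The effects of $\dot c/c$ on the mass of a self-gravitating body

A star adjusts to a change of $c$ on its dynamical time scale, so its mass follows the equilibrium value at fixed baryon number.

Consider a stable, static, spherical perfect-fluid star of mass $M$ and areal radius $R$. Its rest-mass density is $\rho$, its internal energy density is $u(\rho)$, and its pressure is $p=\rho\,du/d\rho-u$. We assume that $p$ increases with $\rho$, and that $\rho$, $u/\rho$ and $p/\rho$ vanish at the surface. Density jumps can be treated as limits of continuous profiles.

We divide $u$ and $p$ by $c^2$, so that the total density is $\varepsilon=\rho+u$. Then $c$ enters only through this rescaling and through $\gamma=G/c^2$, which we set to 1 except when it is varied. With $z=(1-2m/r)^{1/2}$ and lapse function $N$, the Tolman–Oppenheimer–Volkoff equations are

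$$m'=4\pi r^2\varepsilon,\qquad\frac{N'}{N}=\frac{m+4\pi r^3p}{r^2z^2},\qquad p'=-(\varepsilon+p)\frac{N'}{N}.\tag{15}$$

At the surface $N=z=N_R\equiv\sqrt{1-2C}$, where $C=GM/(Rc^2)$. The baryon mass is $M_0=\int\rho\,dV$, with $dV=4\pi r^2dr/z$, and the fractional binding energy is $b=(M_0-M)/M$. Since $d\varepsilon=(\varepsilon+p)\,d\rho/\rho$, the last of eqs. (15) integrates to

$$(\varepsilon+p)N=N_R\,\rho.\tag{16}$$

It is convenient to use $y=N/z$. Eqs. (15) imply

$$y'=\frac{4\pi r(\varepsilon+p)\,y}{z^2},\qquad(py)'=-\frac{m\,y'}{4\pi r^3}.\tag{17}$$

Thus $y$ is positive and increases outwards to $y(R)=1$. Writing $d\Pi=pN\,dV=4\pi r^2py\,dr$, we obtain from eqs. (16) and (17)

$$N_R\,\rho\,dV=y\,dm+d\Pi=rz^2\,dy.\tag{18}$$

All integrals below run from the centre to the surface. Integration by parts, with the second of eqs. (17), gives

$$Q\equiv\int m\,dy=\int(1-y)\,dm=3\int d\Pi.\tag{19}$$

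Integrating eq. (18) then yields $N_RM_0=M-2Q/3$, so that

$$s\equiv\frac QM=\frac32\left[1-N_R(1+b)\right],\qquad0<s<1.\tag{20}$$

We now compare neighbouring equilibria at fixed $r$. Let $m_0(r)$ be the enclosed baryon mass, and let $\delta_0u$ be the change of $u$ at fixed $\rho$. Then

$$\delta m'=4\pi r^2\left[\frac{\varepsilon+p}{\rho}\,\delta\rho+\delta_0u\right],\qquad
\delta m_0'=\frac{4\pi r^2\delta\rho}{z}+\frac{4\pi r\rho}{z^3}\,(\delta m+m\,\delta\ln\gamma).$$

Multiplying the second equation by $N_R=(\varepsilon+p)yz/\rho$ and using the first gives

$$N_R\,\delta m_0'=(y\,\delta m)'-4\pi r^2y\,\delta_0u+m\,y'\,\delta\ln\gamma.$$

Its integral extends the usual first law of stellar equilibrium [18]:

$$\delta M=N_R\,\delta M_0+\int N\,\delta_0u\,dV-Q\,\delta\ln\gamma.\tag{21}$$

In particular, $s=-\partial\ln M/\partial\ln G$ is the familiar sensitivity to $G$. For a change of $c$ we have $\delta M_0=0$, $\delta\ln\gamma=-2\,\delta\ln c$ and $\delta_0u=-2u\,\delta\ln c$. Hence

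$$\tfrac12\chi M=Q-\int uN\,dV.\tag{22}$$

In a weak field this reduces to

$$\chi=-\frac{2E}{Mc^2},\tag{23}$$

where $E$ is the Newtonian energy, gravitational plus internal. Eq. (23) also follows directly from $M=M_0+E/c^2$, so it applies to a hot star as well.

The two terms in eq. (22) have opposite signs, and in a Newtonian polytrope of index 3 they cancel. A limit on $k$ therefore needs a lower bound on their difference in full general relativity.

Since $\int uN\,dV=M-Q-\int N\rho\,dV$, eq. (22) can be written as

$$\left(\tfrac12\chi-b\right)M=2Q-\int(1-N)\rho\,dV.\tag{24}$$

Split $1-N=(1-y)+y(1-z)$. Use the first form of eq. (18) with the first part, and the second form with the second part. With $r(1-z)=2m/(1+z)$ and $\int y(1-y)\,dm=\int m(2y-1)\,dy$, this gives

$$N_R\int(1-N)\rho\,dV=Q-2\int m(1-y)\,dy+\int(1-y)\,d\Pi+\int\frac{2yz^2}{1+z}\,m\,dy.\tag{25}$$

We estimate the three integrals on the right. As in Buchdahl's theorem [19], we use the fact that $\varepsilon$ does not increase outwards. It follows that $m/r^3$ does not increase outwards and that $4\pi r^3\varepsilon\le3m$.

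First, integrating the second of eqs. (17) from $r$ to $R$ gives $4\pi r^3py\le m(1-y)$. An integration by parts then yields

$$\int(1-y)\,d\Pi=\frac13\int\left[m(1-y)+4\pi r^3py\right]dy\le\frac23\int m(1-y)\,dy.\tag{26}$$

Second,

$$\frac{d}{dr}\ln\left(yz^{3/2}\right)=\frac12\left(\frac{3N'}{N}-\frac{y'}{y}\right)=\frac{3m-4\pi r^3\varepsilon+8\pi r^3p}{2r^2z^2}\ge0.$$

Together with $1+z\ge2\sqrt z$, this implies

$$\frac{2yz^2}{1+z}\le yz^{3/2}\le N_R^{3/2}.\tag{27}$$

Third, by the Cauchy–Schwarz inequality and eq. (19),

$$\int m(1-y)\,dy=\frac12\int(1-y)^2dm\ge\frac{Q^2}{2M}.\tag{28}$$

Inserting eqs. (25)–(28) into eq. (24), and then using eq. (20), we find

$$N_R\left(\tfrac12\chi-b\right)\ge s\left(2N_R-1-N_R^{3/2}+\tfrac23s\right)=N_R\,s\left(1-\sqrt{N_R}-b\right).$$

Since $0<s<1$, we have proved that

$$\boxed{\ \chi\ge2(1-s)\,b+2s\left(1-\sqrt{N_R}\right)\ge2\min\left\{b,\ 1-(1-2C)^{1/4}\right\}\ }\tag{29}$$

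for every star in the class considered.

Little is lost in the first inequality. At leading order in a weak field it becomes the equality (23). For an incompressible star with $C=0.165$, the Schwarzschild interior solution gives $b=0.1214$ and $\chi=2s=0.246$, while the bound is $0.236$.

The assumption that the internal energy is independent of $c$ can be relaxed. By eq. (21), any increase of the internal energy with $c$ at fixed $\rho$ raises $\chi$, so eq. (29) remains valid. This covers an ideal Fermi gas with fixed $\hbar$ and particle mass. It also covers the case in which only $G/c^2$ changes, where $\chi=2s$.

## 4 The confrontation with the observations

Kramer et al. [20] analysed 16 years of timing of the Double Pulsar PSR J0737–3039A/B. The system has $P_{\rm b}=8834.53$ s, $e=0.087777$, $M_A=1.33819\,M_\odot$ and $M_B=1.24887\,M_\odot$. The masses are obtained from post-Keplerian parameters other than $\dot P_{\rm b}$. After correcting for Galactic acceleration, proper motion and spin-down mass loss, they compared the orbital decay with the prediction $\dot P_{\rm b}^{\rm GR}=-1.2478\times10^{-12}$ and found

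$$\dot P_{\rm b}/\dot P_{\rm b}^{\rm GR}=0.999963\pm0.000063.\tag{30}$$

The fitted $\dot P_{\rm b}$ measures the quadratic term of the mean longitude. Indeed, with angles counted from the node, the Römer delay is proportional to

$$\sin\ell+\tfrac e2\sin(2\ell-\varpi)-\tfrac{3e}{2}\sin\varpi+O(e^2).$$

The signals produced by drifts of $\ell$ and of $\varpi$ are therefore orthogonal over an orbit, up to terms of relative order $e^2<1\%$. The drifts of the other post-Keplerian parameters, and of the radiation damping, are at most about $10^{-6}$ over the data span for the values of $k$ allowed below. They are negligible in eq. (30). Attributing the residual to $k$ gives

$$-Kk=\frac{\dot P_{\rm b}-\dot P_{\rm b}^{\rm GR}}{P_{\rm b}}=(1.64\pm2.81)\times10^{-13}\ {\rm yr^{-1}}.\tag{31}$$

For this orbit $\nu=0.2497$, $\beta^2=4.347\times10^{-6}$, $f=4.683$ and $g=3.403$. With $\chi_i=0$, eqs. (10) and (12) give the first two rows of Table 2. The first row is the model of Ref. [11], extended to comparable masses. Its uncertainty is 34 times smaller than that of eq. (1).

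To include the binding energies we need lower limits on $C$ and $b$. For stars of about these masses, GW170817 gives $R=11.9\pm1.4$ km at 90% credibility [21], and an analysis including X-ray data gives $12.45\pm0.65$ km at 68% [22]. We assume only $R\le14$ km. Realistic equations of state satisfy the empirical relation $b=(0.60\pm0.05)\,C/(1-C/2)$ [23], and we take its lower edge. Both entries of the minimum in eq. (29) then increase with $C$, which leads to Table 1.

**Table 1.** Lower limits for the two stars. First row: compactness for $R\le14$ km. Second and third rows: the two entries of the minimum in eq. (29). Fourth row: the resulting sensitivity.

| | Pulsar A | Pulsar B |
|---|---|---|
| $C$ | 0.1411 | 0.1317 |
| $b$ | 0.0835 | 0.0775 |
| $1-(1-2C)^{1/4}$ | 0.0795 | 0.0735 |
| $\chi$ | 0.159 | 0.147 |

It follows that $K_{\rm var}\ge0.76$ and $K_{\rm dir}\ge0.30$. The confidence interval from eq. (31) contains zero, so a larger $K$ can only shrink the interval for $k$. Using the smallest allowed $K_{\rm var}$, we obtain

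$$\frac{\dot c}{c}=(-2.2\pm3.7)\times10^{-13}\ {\rm yr^{-1}},\qquad\left|\frac{\dot c}{c}\right|<10^{-12}\ {\rm yr^{-1}}\quad(95\%).\tag{32}$$

**Table 2.** Limits from the Double Pulsar. First and second columns: model and prescription. Third column: response $K$. Fourth column: $\dot c/c$ with its $1\sigma$ error. Fifth column: largest $|\dot c/c|$ in the 95% interval. Rates are in ${\rm yr^{-1}}$.

| Bodies | Prescription | $K$ | $\dot c/c$ | 95% limit |
|---|---|---|---|---|
| Point masses | direct | $4.80\times10^{-5}$ | $(-3.4\pm5.8)\times10^{-9}$ | $1.5\times10^{-8}$ |
| Point masses | variational | $-4.07\times10^{-5}$ | $(4.0\pm6.9)\times10^{-9}$ | $1.8\times10^{-8}$ |
| Self-gravitating | direct | $\ge0.30$ | $(-5.5\pm9.4)\times10^{-13}$ | $2.4\times10^{-12}$ |
| Self-gravitating | variational | $\ge0.76$ | $(-2.2\pm3.7)\times10^{-13}$ | $9.4\times10^{-13}$ |

The empirical relation for $b$ can be dispensed with at little cost. At fixed $c$, eq. (21) gives $d(M_0-M)/dM=N_R^{-1}-1$. Suppose that cold neutron stars between $M_1=0.5\,M_\odot$ and $M_A$ have $R\le R_*=14$ km, and that the lightest of them has $b\ge0$. Integration gives

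$$bM\ge\frac{R_*c^2}{G}\left[\sqrt{1-\frac{2GM_1}{R_*c^2}}-\sqrt{1-\frac{2GM}{R_*c^2}}\,\right]-(M-M_1).$$

Thus $b_A\ge0.072$, $b_B\ge0.065$ and $K_{\rm var}\ge0.68$. The limits in eq. (32) widen by only 12%.

Eq. (32) does not require $G$ to be constant. A varying $G$ adds $[2-\sum_i(3-X_i)s_i]\,\dot G/G$ to $\ddot\ell/\dot\ell$, and by eq. (20) the bracket lies between $-3$ and $2$. Lunar laser ranging [7] limits $\dot G/G$ separately, because the response of Solar System orbits to $k$ is below $10^{-5}$. Allowing for that limit increases the error in eq. (31) by less than 1%.

Eq. (32) also survives if $c_{\rm EM}$ shares the linear variation of $c$. The light time across the orbit then changes by only about $10^{-11}$ of itself over the data span. The Doppler factor between the pulsar and the Earth drifts only at order $k^2$.

Finally, the motion of the binary at a velocity $V\sim10^{-3}c$ relative to the frame where $c$ is uniform gives each star an acceleration $-\chi_ik\mathbf V$ [13]. The common part alters eq. (31) by a fraction of order $V/c$. The differential part is a uniform force, which produces no secular change of $a$ at first order.

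The pulsar signals were emitted about 2400 years ago. A limit for the last century, in the Solar System itself, follows from the same mechanism. The gravitational energy of the Sun is $E_g=-3.52\times10^{-6}M_\odot c^2$ [24]. For a nearly ideal monatomic gas the virial theorem gives $E\simeq E_g/2$, so eq. (23) yields $\chi_\odot\simeq3.5\times10^{-6}$.

In both prescriptions the inner planets then have $K\simeq2\chi_\odot$. The terms in $\beta^2$ are below 5% of this even for Mercury, and the planets' own sensitivities are negligible. The signal is therefore that of an anomalous drift $d\ln(GM_\odot)/dt=\chi_\odot k$.

With the EPM2019 ephemerides, and after subtracting the solar mass loss, Pitjeva et al. [25] confined such a drift to between $-2.9\times10^{-14}$ and $4.6\times10^{-14}\ {\rm yr^{-1}}$ at $3\sigma$. Allowing 10% for the approximations above, we find

$$-1.0\times10^{-8}\ {\rm yr^{-1}}<\dot c/c<1.5\times10^{-8}\ {\rm yr^{-1}}\qquad(3\sigma).\tag{33}$$

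This is about fifty times narrower than the $3\sigma$ interval implied by eq. (1).

## 5 Discussion and conclusions

We have derived the secular response of a binary system to a slow variation of $c$, for any eccentricity and mass ratio. The signature is a quadratic drift of the orbital phase and of the pericentre. In the point-mass model of Ref. [11], the Double Pulsar reduces the quoted uncertainty on $\dot c/c$ from $2\times10^{-7}$ to $6\times10^{-9}\ {\rm yr^{-1}}$.

Applying the same variation to the structure of the stars gives a far larger effect, because the binding energy of a neutron star is about a tenth of its mass. Eq. (29) shows that gravitational and internal energy cannot cancel in such a star, whatever the equation of state. The resulting uncertainty is $3.7\times10^{-13}\ {\rm yr^{-1}}$, or $9.4\times10^{-13}\ {\rm yr^{-1}}$ with the direct prescription. Both are more than five orders of magnitude below eq. (1). They are also below the uncertainty obtained from Mercury's radius in Ref. [9], although that result concerns a specific theory and a geological time span. All our limits are compatible with a constant $c$.

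These limits use published measurements, and no data were refitted. Like eq. (1), they are phenomenological and assume that no other non-standard effect cancels the drift. Eq. (32) further assumes that constituent rest masses are fixed and that the internal energy at given density does not decrease with $c$. For other microphysics, $\chi$ must be recomputed. In a theory that ties $c_{\rm ST}$ to $\alpha$, atomic clocks remain far more sensitive. The present tests constrain the constant in the gravitational equations without such a tie, and future measurements of the Double Pulsar's orbital decay can be inserted directly into eq. (31).
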